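\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,hscale=0.75,vscale=0.78,centering]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\bq}{\bar{q}}

\begin{document}

\title[Contractivity of the mirror coupling]{A short proof of exponential contractivity for the mirror coupling of L\'evy-driven SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Majka's theorem on the mirror coupling for SDEs with rotationally invariant pure jump noise: the coupling equation has a strong solution, the coupling is successful, and a concave function of the distance decays exponentially in mean. The construction rests on one change of variables, and the contraction on Taylor's formula for a function given in closed form. We also show that the original assumptions do not suffice for choosing the concave function independently of the initial condition. Such a choice is possible under a mild bound on overshooting jumps, and it is always possible once the smallest jumps are coupled synchronously. In particular, the semigroup contracts a Kantorovich distance under the original assumptions.
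\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equation
\begin{equation}\label{SDE}
 dX_t=b(X_t)\,dt+dL_t
\end{equation}
in $\R^d$. The drift $b$ is continuous and one-sided Lipschitz, which means that for some $C_L\ge0$
\begin{equation*}
 \langle b(x)-b(y),x-y\rangle\le C_L|x-y|^2,\qquad x,y\in\R^d.
\end{equation*}
The noise is a pure jump L\'evy process with L\'evy measure $\nu$, so that $\E e^{i\langle\xi,L_t\rangle}=e^{t\psi(\xi)}$ with
\begin{equation*}
 \psi(\xi)=\int\big(e^{i\langle\xi,v\rangle}-1-i\langle\xi,v\rangle\one_{\{|v|\le1\}}\big)\,\nu(dv).
\end{equation*}
Equation \eqref{SDE} has a unique strong solution \cite{GK}, whose transition kernels we denote by $p_t$.

By a \emph{distance function} we mean a non-decreasing $f:[0,\infty)\to[0,\infty)$ that vanishes only at $0$ and for which $f(r)/r$ is non-increasing. Then $f(|x-y|)$ is a metric. Every concave $f\ge0$ vanishing only at $0$ is a distance function. The associated Kantorovich distance $W_f(\mu_1,\mu_2)$ is the infimum of $\E f(|\xi_1-\xi_2|)$ over all pairs with $\xi_i\sim\mu_i$. The choices $f(r)=r$ and $f=\one_{(0,\infty)}$ give $W_1$ and half the total variation distance. A process $(X_t,Y_t)_{t\ge0}$ is a \emph{coupling} if both components are Markov with kernels $p_t$. It is \emph{successful} if $T=\inf\{t\ge0:X_t=Y_t\}$ is almost surely finite.

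For Brownian noise, Eberle \cite{Eberle} obtained contractions in $W_f$ by fitting a concave $f$ to the reflection coupling. Majka \cite{Majka} carried this over to jump noise with the \emph{mirror coupling}, in which a jump either brings the two copies to the same point or is reflected. Other couplings for \eqref{SDE} were studied by Wang \cite{Wang}, Luo and Wang \cite{LW}, and Liang, Majka and Wang \cite{LMW}, and a common framework was given by Liang, Schilling and Wang \cite{LSW}. Our aim is a short and complete proof of the main theorem of \cite{Majka}, whose assumptions we now recall.

\begin{assumption}\label{A1}
The measure $\nu$ is invariant under all orthogonal maps of $\R^d$.
\end{assumption}

\begin{assumption}\label{A2}
The measure $\nu$ has an almost everywhere continuous density $q$.
\end{assumption}

\begin{assumption}\label{A3}
For some $m>0$ and $0<\delta<2m$,
\begin{equation*}
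 \inf_{0<|z|\le\delta}\int_{\{|v|\le m,\ |v+z|\le m\}}q(v)\wedge q(v+z)\,dv>0.
\end{equation*}
\end{assumption}

\begin{assumption}\label{A4}
With the same $\delta$, we have $\nu(\{|v|\le\delta/2\})>0$.
\end{assumption}

\begin{assumption}\label{A5}
The function $\kappa(r)=\inf\{-\langle b(x)-b(y),x-y\rangle/r^2:|x-y|=r\}$ is continuous, and $\liminf_{r\to\infty}\kappa(r)>0$.
\end{assumption}

The mirror rule will be applied to the jumps in $A=\{v:\ell\le|v|\le m\}$, where $0\le\ell<m$. The coupling of \cite{Majka} is the case $\ell=0$. With $\bq=q\one_A$, define the \emph{overlap} and, for $z\ne0$, the \emph{overshoot} by
\begin{equation*}
 J(z)=\int\bq(v)\wedge\bq(v+z)\,dv,\qquad
 V(z)=\int\Big(|z|+\frac{2\langle z,v\rangle}{|z|}\Big)^{-}\big(\bq(v)-\bq(v+z)\big)^{+}dv.
\end{equation*}
The overshoot accounts for reflected jumps in which the two copies pass each other. One part of the theorem refers to the condition
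\begin{equation}\label{O}
 V_\delta:=\sup_{0<|z|\le\delta}V(z)/J(z)<\infty.
\end{equation}

\begin{theorem}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, the system \eqref{system} below has, for every initial condition, a strong solution $(X_t,Y_t)_{t\ge0}$ that is a coupling of solutions to \eqref{SDE}. Suppose that Assumptions \ref{A3}--\ref{A5} also hold, and let $\ell=0$. Then the coupling is successful, and there are a concave distance function $f$ and a constant $c>0$ such that
\begin{equation}\label{ineq}
 \E f(|X_t-Y_t|)\le e^{-ct}\,\E f(|X_0-Y_0|),\qquad t\ge0.
\end{equation}

Moreover, in each of the following cases the coupling is successful and \eqref{ineq} holds with $f$ and $c$ independent of the initial condition, and with $a+r\le f(r)\le C(1+r)$ for all $r>0$ and some constants $a,C>0$:
\begin{enumerate}
\item[(a)] $\ell=0$, condition \eqref{O} holds, and $f$ is concave;
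\item[(b)] $\ell>0$ is small enough, and $f$ is concave;
\item[(c)] $\ell=0$, and the distance function $f$ agrees with a concave one outside a prescribed, arbitrarily short interval $(0,\eta)$.
\end{enumerate}
\end{theorem}

Case (b) gives Corollaries 1.2, 1.4 and 1.5 of \cite{Majka}, with new constants and no extra hypothesis.

\begin{corollary}\label{cor}
Under Assumptions \ref{A1}--\ref{A5} there are a concave distance function $f$ and constants $a,c>0$ such that, for all probability measures $\mu_1,\mu_2$ and all $t\ge0$,
\begin{equation*}
 \frac a2\|\mu_1p_t-\mu_2p_t\|_{TV}+W_1(\mu_1p_t,\mu_2p_t)\le W_f(\mu_1p_t,\mu_2p_t)\le e^{-ct}W_f(\mu_1,\mu_2).
\end{equation*}
\end{corollary}

In cases (a) and (b) we take
\begin{equation}\label{phi}
 f=a\one_{(0,\infty)}+\phi,\qquad \phi(r)=r+\lambda^{-1}e^{\lambda r_1}(1-e^{-\lambda r}),
\end{equation}
with the explicit constants in \eqref{lambda} and \eqref{ac}. They differ from those of \cite{Majka}; see Example \ref{rate} for a comparison of the rates.

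\begin{remark}\label{scope}
The first paragraph of Theorem \ref{main} is \cite[Theorem 1.1]{Majka} as it is worded, and in it $f$ and $c$ may depend on the initial law. In \cite{Majka} the theorem is applied with $f$ and $c$ independent of that law. \emph{This stronger statement, with $\ell=0$, concave $f$ and only Assumptions \ref{A1}--\ref{A5}, is false}, as Example \ref{counter} shows. Cases (a)--(c) repair it by a minor change of the hypotheses, of the coupling, or of the function.

The gap in \cite[Section 3]{Majka} is the use of Taylor's formula for a radial function along a jump of $X-Y$. That function has a corner at the origin, and jumps across the origin contribute an additional positive term proportional to $V$. The step is valid when $V=0$, a situation contained in case (a).
\end{remark}

\begin{example}\label{exO}
Under Assumption \ref{A3} with $\ell=0$, condition \eqref{O} holds whenever $V$ is bounded. Since $V\le2\int|v|\bq(v)\,dv$, this is so for all noises of finite variation, including compound Poisson processes. It is also so if $q$ is a non-increasing function of $|v|$ near the origin, as for stable processes. Indeed, the first factor in the integral defining $V$ vanishes unless $|v+z|<|v|$, and then the second factor vanishes for small $|v|$. This covers all the examples in \cite{Majka}.
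\end{example}

Several ingredients of our proof are known. Up to a constant factor, \eqref{phi} is the function used for Markov chains by Huang, Majka and Wang \cite[Theorem 2.1]{HMW}, who simplified a construction of Eberle and Majka \cite{EM}. The treatment of small, intermediate and large distances follows theirs. The passage from a generator bound to \eqref{ineq} is the usual supermartingale argument, as in \cite{LW,LMW}. None of these papers proves Theorem \ref{main}, since they concern discrete time or other couplings. Our contributions are the short construction of the coupling for all times under a one-sided Lipschitz condition, the treatment of the overshoot, and the counterexample.

Section \ref{S2} constructs the coupling and Section \ref{S3} proves the contraction. Section \ref{S4} contains the proof of the corollary and two examples. No result of \cite{Majka} is used.

\section{Construction of the coupling}\label{S2}

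\subsection{Earlier constructions}
The mirror coupling of \cite{Majka} combines the reflection of Lindvall and Rogers \cite{LR} with the principle, found in \cite{McCann,HS}, that the common mass of two laws should stay in place. The symmetry behind Lemma \ref{sym} appears in \cite[Section 2.5]{Majka} and \cite[Section 2.3]{LSW}. Both papers add the coalescing jump to a reflection coupling by interlacing, and \cite{LSW} does so for Lipschitz $b$ and up to the coupling time. The latter paper also allows the mirror rule to act on only a part of $\nu$, as our parameter $\ell$ does.

We shall first define $Y$ for all times, as a solution to \eqref{SDE} driven by a copy of $L$, and only afterwards check the coupling equation. In this order no estimate near the diagonal is needed.

\subsection{The SDE}
Let $N$ be a Poisson random measure on $(0,\infty)\times\R^d\times[0,1]$ with intensity $dt\,\nu(dv)\,du$, independent of $(X_0,Y_0)$. Its atoms $(t,v,u)$ are the jumps of $L$ together with uniform marks. Let $\tN$ be the compensated measure and $(\F_t)$ the augmented filtration generated by $N$ and $(X_0,Y_0)$. On $E=A\times[0,1]$ put $\pi(dv,du)=\bq(v)\,dv\,du$, and set
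\begin{equation*}
 M_t=\int_0^t\!\!\int_Ev\,\tN(ds,dv,du),\qquad L'=L-M.
\end{equation*}
Let $R_z=I-2zz^T/|z|^2$ for $z\neq0$, and $R_0=I$. Define
\begin{equation*}
 \rho(v,z)=\frac{\bq(v)\wedge\bq(v+z)}{\bq(v)},\qquad C_z=\{(v,u)\in E:u<\rho(v,z)\},
\end{equation*}
with $0/0=1$, and
\begin{equation*}
 B(z,v,u)=\begin{cases}v+z,&(v,u)\in C_z,\\ R_zv,&(v,u)\in E\setminus C_z.\end{cases}
\end{equation*}
In particular $B(0,v,u)=v$. Writing $Z=X-Y$, the coupling equation is
\begin{equation}\label{system}
\begin{split}
 dX_t&=b(X_t)\,dt+dL_t,\\
 dY_t&=b(Y_t)\,dt+dL'_t+\int_EB(Z_{t-},v,u)\,\tN(dt,dv,du).
\end{split}
\end{equation}
For $\ell=0$ the symmetry of $\nu$ shows that $L'$ is the sum of the jumps larger than $m$, so \eqref{system} is exactly the system of \cite[Section 2.2]{Majka}.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{sym}
For every $z$, the image of $\pi$ under $B(z,\cdot,\cdot)$ is $\bq(w)\,dw$. For $z\ne0$,
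\begin{equation}\label{zero}
 \pi(C_z)=J(z)\le2\nu(\{|v|\ge|z|/2\}),\qquad\int_{C_z}(v+z-R_zv)\,d\pi=0.
\end{equation}
\end{lemma}

\begin{proof}
The case $z=0$ is trivial, so let $z\ne0$. The $v$-marginal of $\pi$ restricted to $C_z$ is $\bq(v)\wedge\bq(v+z)\,dv$. The bound on its mass holds because $|v|$ or $|v+z|$ is at least $|z|/2$. The maps $v\mapsto v+z$ and $v\mapsto R_zv$ both send this marginal to $\bq(w)\wedge\bq(w-z)\,dw$. For the second map, use $R_zw+z=R_z(w-z)$ and $\bq\circ R_z=\bq$ a.e. The common image is a finite measure with bounded support, and computing its first moment in the two ways gives the identity in \eqref{zero}. It also follows that $B(z,\cdot,\cdot)$ sends $\pi$ to the same measure as $(v,u)\mapsto R_zv$, namely $\bq(w)\,dw$.
\end{proof}

\begin{lemma}\label{levy}
For every predictable $\R^d$-valued process $H$,
\begin{equation*}
 L^H_t=L'_t+\int_0^t\!\!\int_EB(H_s,v,u)\,\tN(ds,dv,du)
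\end{equation*}
is an $(\F_t)$-L\'evy process with the same law as $L$.
\end{lemma}

\begin{proof}
By Lemma \ref{sym}, the integrals of $|B|^2$ and of $e^{i\langle\xi,B\rangle}-1-i\langle\xi,B\rangle$ against $\pi$ do not change when $B=B(H_s,v,u)$ is replaced by $v$. So $L^H$ is well defined, and It\^o's formula shows, as it does for $L$, that $\exp(i\langle\xi,L^H_t\rangle-t\psi(\xi))$ is a local martingale. It is bounded on bounded time intervals, hence a martingale. Thus $\E[e^{i\langle\xi,L^H_t-L^H_s\rangle}\mid\F_s]=e^{(t-s)\psi(\xi)}$ for $s\le t$.
\end{proof}

\subsection{Existence of a solution and its marginals}\label{existence}
We use the theorem of Gy\"ongy and Krylov \cite[Theorem 2]{GK} (see also \cite[Theorem 1.1]{MajkaNote}), on which the well-posedness of \eqref{SDE} already rests. With the usual interlacing of large jumps, it gives the following. \emph{If $\beta$ is continuous and one-sided Lipschitz, $\Sigma$ is a bounded Lipschitz matrix function and $\Lambda$ is a L\'evy process, then $dU_t=\beta(U_t)\,dt+\Sigma(U_{t-})\,d\Lambda_t$ has a unique global strong solution for every initial condition.} Uniqueness comes from It\^o's formula and Gronwall's lemma, and so it also holds up to any stopping time. For \eqref{SDE} it holds path by path, because the difference of two solutions is absolutely continuous.

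The map $z\mapsto(1\wedge n|z|)R_z$ is bounded and Lipschitz. Hence \eqref{SDE} together with
\begin{equation*}
 dY^n_t=b(Y^n_t)\,dt+dL'_t+(1\wedge n|Z^n_{t-}|)R_{Z^n_{t-}}\,dM_t,\qquad Y^n_0=Y_0,\quad Z^n=X-Y^n,
\end{equation*}
has a unique strong solution. Let $T_n$ be the first time $t$ at which $|Z^n_t|\le1/n$ or $N$ has a \emph{coalescing atom}, that is, an atom $(t,v,u)$ with $(v,u)\in C_{Z^n_{t-}}$. On $(0,T_n]$ we have $|Z^n_{t-}|\ge1/n$. So there the cut-off is inactive and, by \eqref{zero}, coalescing atoms have bounded intensity and cannot accumulate. Uniqueness gives $Y^{n+1}=Y^n$ on $[0,T_n]$, and therefore $T_n\le T_{n+1}$. Put $T=\lim T_n$ and define a predictable process by
\begin{equation*}
 H_t=Z^n_{t-}\ \text{ if }0<t\le T_n\text{ for some }n,\qquad H_t=0\ \text{ otherwise}.
\end{equation*}
Let $Y$ be the solution to \eqref{SDE} driven by $L^H$ and started at $Y_0$. By Lemma \ref{levy}, $(X,Y)$ is an adapted coupling. It solves \eqref{system} once we show that $H_t=Z_{t-}$ for all $t>0$.

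By \eqref{zero} the coalescing jumps need no compensation. Thus, for $t\le T_n$,
\begin{equation*}
 L^H_t=L'_t+\int_0^tR_{H_s}\,dM_s+\int_0^t\!\!\int_{C_{H_s}}(v+H_s-R_{H_s}v)\,N(ds,dv,du).
\end{equation*}
The last term vanishes for $t<T_n$. Hence $Y=Y^n$ on $[0,T_n)$, and $H_t=Z_{t-}$ on $(0,T_n]$. If $T_n<\infty$, then either there is a coalescing atom at $T_n$ and $Z_{T_n}=0$, or $Z_{T_n}=Z^n_{T_n}$. In both cases $|Z_{T_n}|\le1/n$.

Suppose that $T<\infty$. If $T_n=T$ for large $n$, then $Z_T=0$. Otherwise $T_n<T$ for all $n$, so $Z_{T-}=\lim Z_{T_n}=0=H_T$, and again $Z_T=0$ because $B(0,v,u)=v$. After $T$ the processes $L^H$ and $L$ have the same increments, so $Z=0=H$ there. This proves that $(X,Y)$ solves \eqref{system}. It also shows that $T$ is the coupling time and that $Z_t=0$ for $t\ge T$.

\section{Proof of the inequality \eqref{ineq}}\label{S3}

Assumptions \ref{A3} and \ref{A4} enter only through the following property: for some $\varepsilon\in(0,\delta/2]$,
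\begin{equation}\label{pos}
 J_\delta:=\inf_{0<|z|\le\delta}J(z)>0,\qquad\gamma:=\nu(\{v\in A:\varepsilon\le-2v_1\le\delta\})>0.
\end{equation}
For $\ell=0$ the first inequality is Assumption \ref{A3}. The second holds for small $\varepsilon$ by Assumption \ref{A4}, the symmetry of $\nu$ and $\delta/2<m$. For now, let $\ell$ be any value for which \eqref{pos} holds.

The difference process satisfies
\begin{equation*}
 dZ_t=(b(X_t)-b(Y_t))\,dt+\int_E\big(v-B(Z_{t-},v,u)\big)\,\tN(dt,dv,du).
\end{equation*}
Write $z=re$ with $r>0$ and $|e|=1$. An atom $(v,u)\in E$ moves $Z$ from $z$ to $Se$, where
\begin{equation*}
 S=0\ \text{ on }C_z,\qquad S=r+2\langle e,v\rangle\ \text{ on }E\setminus C_z.
\end{equation*}
Thus $V(z)=\int S^-d\pi$. Since $S-r=\langle e,v\rangle-\langle e,B\rangle$, Lemma \ref{sym} and rotational invariance give
\begin{equation}\label{var}
 \int(S-r)^2\,d\pi\le\sigma^2:=4\int v_1^2\,\bq(v)\,dv<\infty.
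\end{equation}
If $r>\delta$ and $\varepsilon\le-2\langle e,v\rangle\le\delta$, then both possible values of $S$ lie in $[0,r-\varepsilon]$. Hence
\begin{equation}\label{down}
 \pi(\{0\le S\le r-\varepsilon\})\ge\gamma\qquad\text{for }r>\delta.
\end{equation}

For $f:[0,\infty)\to[0,\infty)$ that is non-decreasing and $C^2$ on $(0,\infty)$, with $f'$ and $f''$ bounded there, put
\begin{equation*}
 \G f(z)=-\kappa(r)rf'(r)+\int\big[f(|S|)-f(r)-f'(r)(S-r)\big]\,d\pi.
\end{equation*}

\begin{lemma}\label{super}
If such an $f$ satisfies $f(0)=0$ and $\G f(z)\le-cf(|z|)$ for all $z\ne0$, then $\E[f(|Z_t|)\mid\F_0]\le e^{-ct}f(|Z_0|)$.
\end{lemma}

\begin{proof}
We have $|Z|>1/n$ on $[0,T_n)$, so It\^o's formula applies to $f(|Z|)$ on $[0,T_n]$. (Smooth the function near the origin. Its value at $Z_{T_n}$ occurs in the same way on both sides of the formula, and can then be restored.) For $r\ge1/n$, the difference $f(|S|)-f(r)$ is bounded by a constant times $|S-r|$, and the integrand in $\G f$ by a constant times $(S-r)^2$. By \eqref{var} we may therefore compensate the jumps, and we obtain
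\begin{equation*}
 e^{c(t\wedge T_n)}f(|Z_{t\wedge T_n}|)\le f(|Z_0|)+\int_0^{t\wedge T_n}e^{cs}\big(\G f(Z_s)+cf(|Z_s|)\big)\,ds+\mathcal M^n_t
\end{equation*}
with a square integrable martingale $\mathcal M^n$ starting at $0$. So $e^{ct}\,\E[f(|Z_t|)\one_{\{t<T_n\}}\mid\F_0]\le f(|Z_0|)$. Let $n\to\infty$ and recall that $Z_t=0$ for $t\ge T$.
\end{proof}

We now choose the function. Let $\omega=\sigma^2/(2\delta)$. By Assumption \ref{A5} there are $\theta>0$ and $r_1\ge\delta$ such that $\kappa(r)r\ge\theta r+\omega$ for $r\ge r_1$. Take $\phi$ from \eqref{phi} with
\begin{equation}\label{lambda}
 \lambda=\frac{4\big((C_L+\theta)r_1+\omega\big)}{\gamma\varepsilon^2},\qquad\text{so that}\quad\phi'(r)=1+e^{\lambda(r_1-r)}.
\end{equation}
Fix $\eta\in[0,\delta/2]$. If $\eta=0$, let $g=\phi$. If $\eta>0$, remove the corner at the origin by setting $g(r)=\phi(\eta)+\int_\eta^r\chi(s)\phi'(s)\,ds$, where $\chi$ is smooth with values in $[0,1]$, vanishes near $0$ and equals $1$ on $[\eta,\infty)$. In both cases
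\begin{equation}\label{g}
 \phi(r)\le g(r)\le\phi(r\vee\eta),\qquad0\le g'(r)\le\phi'(r).
\end{equation}

\begin{lemma}\label{far}
If $r>\delta$, then $\G g(z)\le-\theta r$.
\end{lemma}

\begin{proof}
Let $\bar S=|S|\vee\eta$. Since $g=\phi$ near $r$, \eqref{g} shows that the integrand in $\G g$ is at most
\begin{equation}\label{split}
 \big[\phi(\bar S)-\phi(r)-\phi'(r)(\bar S-r)\big]+\phi'(r)(\bar S-S).
\end{equation}
Both $|S|$ and $\eta\le r/2$ are at most $(r^2+S^2)/(2r)$. Hence $\bar S-S\le(S-r)^2/(2r)$, and \eqref{var} gives $\int(\bar S-S)\,d\pi\le\omega$.

The bracket in \eqref{split} is non-positive by concavity. If $r\le r_1$, then $-\phi''\ge\lambda e^{\lambda(r_1-r)}\ge\lambda\phi'(r)/2$ on $[0,r]$. On the set in \eqref{down} we have $\bar S\le r-\varepsilon$, so there the bracket is at most $-\lambda\varepsilon^2\phi'(r)/4$ by Taylor's formula. Using $\kappa\ge-C_L$ and the choice of $r_1$ and $\lambda$, we get
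\begin{equation*}
 \G g(z)\le\phi'(r)\Big(-\kappa(r)r+\omega-\tfrac14\lambda\gamma\varepsilon^2\one_{\{r\le r_1\}}\Big)\le-\theta r\phi'(r)\le-\theta r.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{near}
Suppose that $\eta>0$, or that $\eta=0$ and \eqref{O} holds. Then there is a constant $K\ge0$ such that $\G g(z)\le KJ(z)$ for $0<r\le\delta$.
\end{lemma}

\begin{proof}
The drift term is at most $C_L\delta\phi'(0)$. If $\eta>0$, then $s\mapsto g(|s|)$ is $C^2$ on $\R$, and the integral is at most $\sigma^2\|g''\|_\infty/2$ by Taylor's formula and \eqref{var}. If $\eta=0$, the integrand equals \eqref{split} with $\bar S=|S|$, so the integral is at most $2\phi'(0)V(z)\le2\phi'(0)V_\delta J(z)$. It remains to use $J(z)\ge J_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The coupling was constructed in Section \ref{existence}. In either situation of Lemma \ref{near}, put
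\begin{equation}\label{ac}
 a=K+\theta\delta/J_\delta,\qquad f=(a+g)\one_{(0,\infty)},\qquad c=\theta\delta/f(\delta).
\end{equation}
By \eqref{g} we have $rf'(r)\le r\phi'(r)\le\phi(r)\le f(r)$, so $f$ is a distance function. It has the stated linear bounds, and it agrees with the concave function \eqref{phi} outside $(0,\eta)$. Since $S=0$ on $C_z$, we have $\G f\le\G g-aJ$. Lemmas \ref{far} and \ref{near} now give
\begin{equation*}
 \G f(z)\le-\theta(r\vee\delta)\le-cf(r),\qquad z\ne0,
\end{equation*}
and Lemma \ref{super} yields \eqref{ineq}. It also yields
\begin{equation}\label{tail}
 a\,\PP(T>t\mid\F_0)\le e^{-ct}f(|Z_0|),
\end{equation}
so the coupling is successful for every initial condition. With $\ell=0$, this proves (a) by taking $\eta=0$, and (c) by taking $\eta>0$.

\emph{Case} (b). For $\ell>0$ the function $\bq$ is integrable, so $J$ is continuous on $\R^d$. As $\ell\downarrow0$, $J$ increases to the overlap for $\ell=0$, which is positive on the compact ball $\{|z|\le\delta\}$. Hence $J_\delta>0$ for small $\ell$, while $\gamma$ does not depend on $\ell\le\varepsilon/2$. So \eqref{pos} holds. So does \eqref{O}, because $V\le2\int|v|\bq(v)\,dv<\infty$, and we may take $\eta=0$.

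\emph{A concave function for $\ell=0$ without \eqref{O}.} Here the initial law is fixed. The concave function $a\one_{(0,\infty)}+\phi$ lies below the function in (c) and equals it outside $(0,\eta)$. So it satisfies \eqref{ineq} if $\PP(0<|Z_0|<\eta)=0$ for some $\eta>0$, in particular for all deterministic starting points. It does so trivially if $\E|Z_0|=\infty$.

In the remaining case, $\E|Z_0|<\infty$ and $\PP(0<|Z_0|<\delta)>0$, and we show that the concave function $\one_{(0,\infty)}$ works. The function $G(t)=\PP(T>t)=\PP(Z_t\neq0)$ is non-increasing, and it decays exponentially by \eqref{tail}. There is at most one coalescing atom with $Z_{s-}\ne0$, and it occurs at time $T$. Therefore
\begin{equation*}
 G(0)-G(t)\ge\E\int_0^tJ(Z_s)\one_{\{Z_s\ne0\}}\,ds\ge J_\delta\int_0^t\PP(0<|Z_s|<\delta)\,ds.
\end{equation*}
By right-continuity and Fatou's lemma, this is at least a positive multiple of $t$ for small $t$. These three properties of $G$ give $G(t)\le e^{-c't}G(0)$ for all $t\ge0$ and some $c'>0$.
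\end{proof}

\section{Further proofs and examples}\label{S4}

\begin{proof}[Proof of Corollary \ref{cor}]
Use case (b) of Theorem \ref{main} and take the infimum in \eqref{ineq} over all initial laws with marginals $\mu_1$ and $\mu_2$. This gives the second inequality. The first follows from $f(r)\ge a\one_{(0,\infty)}(r)+r$.
\end{proof}

The next example justifies Remark \ref{scope}. It is not needed for the proof of Theorem \ref{main}.

\begin{example}\label{counter}
Let $d=1$, $b(x)=-x$, $h_k=2^{-16^k}$ and $I_k=\{v:4h_k<|v|<5h_k\}$ for $k\ge1$. Put $q(v)=|v|^{-5/2}$ on $\bigcup_kI_k$ and $q=0$ elsewhere. Then $\nu(I_k)=\beta_0h_k^{-3/2}$ with a constant $\beta_0>0$. Assumptions \ref{A1}--\ref{A5} hold for every $m>0$: take $\delta=h_k/2$ with $5h_k\le m$. We claim that \emph{for $\ell=0$ and any $m>0$, no concave distance function $f$ and $c>0$ satisfy \eqref{ineq} for all deterministic starting points.}

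Suppose first that $f$ is constant on $(0,\infty)$. Then \eqref{ineq} says that $\PP(Z_1=0)\ge1-e^{-c}$ for all starting points. But $X_1-e^{-1}X_0$ and $Y_1-e^{-1}Y_0$ have one fixed law, so $\PP(Z_1=0)\to0$ as $|Z_0|\to\infty$, a contradiction.

Otherwise, by concavity, $f$ has slope at least some $\beta_1>0$ near $0$. Let $h=h_k$ with $k\to\infty$, and take $Z_0=2h$ and $t=h^3$. Since $R_z=-1$ for $z\ne0$, the process $Z$ coincides before $T$ with the solution to
\begin{equation*}
 \widehat Z_s=2h-\int_0^s\widehat Z_{s'}\,ds'+2M_s.
\end{equation*}
Let $W$ be the part of $M$ made of the jumps in $\bigcup_{j>k}I_j$. Let $\Gamma$ be the event that, during $[0,t]$, there is no jump in $\bigcup_{j<k}I_j$, there is at most one jump in $I_k$, and $|W|\le h^4$. We have $h_{k-1}=h^{1/16}$ and $\E W_t^2=O(th_{k+1}^{1/2})=O(h^{11})$. With Doob's inequality for the third requirement, this gives
\begin{equation*}
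 \PP(\Gamma^c)=O(h^{3-3/32})+O(h^3)+O(h^{11-8})=o(h^{5/2}).
\end{equation*}
On $\Gamma$ we have $\widehat Z_s=2h+O(h^4)$ until the jump $v\in I_k$, if there is one, and $\widehat Z_s=2h+2v+O(h^4)$ afterwards. In particular $\widehat Z$ stays away from $0$. Moreover, for every jump $v'$ at a time $s\le t$, the number $|v'+\widehat Z_{s-}|$ is within $O(h^4)$ of $[2h,3h]\cup[6h,12h]$. There $q$ vanishes, so no atom is coalescing. Hence $T>t$ and $Z_t=\widehat Z_t$ on $\Gamma$.

It follows by concavity that $f(|Z_t|)\ge(1-O(h^3))f(2h)$ on $\Gamma$. With probability $(\beta_0+o(1))h^{3/2}$, both $\Gamma$ and a jump in $I_k$ occur. Then $|Z_t|\ge5h$, and so $f(|Z_t|)\ge f(2h)+3\beta_1h$. As $f$ is bounded near $0$,
\begin{equation*}
 \E f(|Z_t|)\ge f(2h)+3\beta_0\beta_1h^{5/2}-o(h^{5/2})>f(|Z_0|)
\end{equation*}
for large $k$, which contradicts \eqref{ineq}.
\end{example}

\begin{example}\label{rate}
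We do not claim that our rate is always as large as the one displayed in \cite{Majka}, but the simpler function keeps the order of magnitude found in \cite[Example 4.2]{Majka}. Let $q$ be a non-increasing function of $|v|$, and let $\ell=\eta=0$. Then $S\ge0$ $\pi$-a.e., so $V=0$ and Lemma \ref{far} holds with $\omega=0$. Suppose that $\kappa\ge0$ everywhere and $\kappa\ge\theta_0>0$ on $[r_1,\infty)$, where $r_1\ge\delta$. We may then take $C_L=K=0$ and $\theta=\min\{\theta_0,\gamma\varepsilon^2/(4r_1^2)\}$. This gives $\lambda r_1\le1$ and $\phi'\le4$, so that
\begin{equation*}
 \frac1c\le\frac1{J_\delta}+\frac4\theta.
\end{equation*}
For a fixed noise, $c$ is therefore at least a constant times $\min\{\theta_0,r_1^{-2}\}$.
\end{example}

\end{document}
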